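\documentclass[notitlepage,12pt,onecolumn,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Emergent symmetries of relativistic fluid dynamics from ergodicity in a single frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider relativistic quantum field theories whose local equilibrium free energy is extensive. We show that ergodicity of the currents in the rest frame implies ergodicity on every spacelike foliation, and that it is necessary and sufficient for the microscopic dynamics to follow, stably, the smooth extremals of the ideal fluid action. Volume-preserving diffeomorphisms emerge exactly when the shear stress is ergodic, and the chemical shift exactly when the diffusion current is. We bound the breaking of both symmetries at finite size and for imperfect ergodicity, and comment on the Boltzmann hypothesis and on small systems.
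\end{abstract}
\maketitle

Relativistic fluid dynamics accounts for much of what is measured in heavy ion collisions \cite{rom}, and seems to do so even when few particles are produced \cite{zajc}. It is therefore worth asking which property of a microscopic theory is responsible for fluid behavior. The question has been posed in three languages.

In the Lagrangian one \cite{jackiw,son}, a fluid is a medium whose comoving coordinates $\phi^I$ and internal phase $\psi$ have an action invariant under
\begin{equation}
\label{sym}
\phi^I\to\phi'^I(\phi),\quad \det\frac{\partial\phi'}{\partial\phi}=1,\qquad\qquad \psi\to\psi+f(\phi).
\end{equation}
Such symmetries are normally imposed, in dissipative theories as well \cite{cgl}. Recent explanations of the chemical shift \cite{swssb,firat} work within the effective theory.

In the statistical language one follows a local Gibbs operator from one spacelike surface to the next and expands in gradients \cite{sasa,hayata,zubecc}. That the corrections stay small is taken for granted.

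In mathematical physics they are controlled by Yau's relative entropy method \cite{yau}. It gives the Euler equations for classical particles with weak noise \cite{ovy}, and for non-relativistic fermions if stationary states are Gibbs states and two cutoff conditions hold \cite{ny}. These theorems use one time slicing, and give sufficient conditions without a rate. For linearized dynamics, the projection onto conserved charges has been proved in spin systems \cite{doyon}.

Torrieri \cite{torrieri} proposed that Eq.~(\ref{sym}) emerges if every cell is ergodic over a finite time $\Delta$, and remains so in every smooth foliation. The argument is formal and runs in one direction. Foliation independence is a postulate there and in its later development \cite{gauss}.

This work derives that postulate, establishes the symmetries for the actual quantum evolution, and proves the converse. We borrow the entropy method. What is new, to our knowledge, is the passage from one frame to all foliations, the necessity of the ergodic condition, and its resolution into one condition for each symmetry. The results are conditional on one assumption about equilibrium traces, Eq.~(\ref{ext}). We do not prove that assumption, or ergodicity, for any particular interacting theory.

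Consider a theory with a conserved symmetric $\hat T^{\mu\nu}$ and a conserved $\hat J^\mu$, on a spatial torus whose side is $L$ microscopic lengths. Coordinates $x$ are measured in units of the side, and the signature is $(-+++)$. States are Heisenberg density matrices $\rho$ of finite energy, with von Neumann entropy $S$. The currents are smeared once with a smooth probability density of microscopic radius, which preserves conservation and translation covariance. We write
\begin{equation}
\hat j^\mu_A=(\hat T^{\mu\nu},\hat J^\mu),\qquad \lambda^A=(-\beta_\nu,-\mu/T),\qquad \beta_\nu=u_\nu/T ,
\end{equation}
and $\hat Q_A$ for the total charges. A dot contracts all indices.

Let $w$ be a probability measure on spacetime displacements of at most $r\geq1$ microscopic lengths, and put $\hat j_w(x)=\int dw(y)\,\hat j(x+y/L)$. These currents are also conserved. The subscript $\Delta$ denotes the average over the time interval $[0,\Delta]$, and $\hat j$ without a subscript is not averaged.

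A leaf $\Sigma$ is a smooth graph $x^0=\sigma(\mathbf x)$ with $|\nabla\sigma|<1$. Its surface element is $d\Sigma_\mu=n_\mu d^3x$, where $n=(1,-\nabla\sigma)$, and flat leaves have $n=\bar n=(1,\mathbf 0)$. For smooth fields $\lambda^A,\gamma^A_\mu$ on $\Sigma$ define
\begin{equation}
\label{free}
\F_w[\Sigma,\lambda,\gamma]=\sup_\rho\left[\frac{S}{L^3}-\int_\Sigma d^3x\,(n_\mu\lambda^A-\gamma^A_\mu)\av{\hat j^\mu_{A,w}}\right].
\end{equation}
By the Gibbs variational principle this is $L^{-3}\ln\mathcal Z$ for the local equilibrium operator with a source $\gamma$. Our assumption is that it is extensive,
\begin{equation}
\label{ext}
\left|\F_w[\Sigma,\lambda,\gamma]-\int_\Sigma d^3x\;p_w(n,\lambda,\gamma)\right|\leq m(r/L),\qquad \lim_{z\to0}m(z)=0,
\end{equation}
in the following sense.
\begin{itemize}
\item $\lambda$ stays in a compact subset of an open, Lorentz invariant one-phase region $\mathcal U$, the slope is bounded away from $1$, and $|\gamma|\leq\kappa_0$. The radius $\kappa_0>0$ depends only on that subset and on the slope bound. The bounded increasing function $m$ may also depend on bounds for the derivatives of the data, but not on $w$.
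\item $p_w$ is locally bounded and homogeneous of degree one in $(n,\gamma)$. It is a Lorentz scalar when the smearing is transformed with the other arguments, any initial smearing being allowed. At $\gamma=0$ it is smooth in $\lambda$, with positive definite Hessian.
\end{itemize}
At $\gamma=0$, Eq.~(\ref{ext}) is the familiar leading order of the local equilibrium partition function \cite{hayata,rindori}. We require it to survive a small source, uniformly in $w$. The motivation is causality: $\hat j_w(x)$ is localized on the leaf within a distance of order $r$. Cutting the leaf into blocks of size $\ell$ should then cost $r/\ell$, and freezing the coefficients in each block $\ell/L$, which suggests $m(z)\sim\sqrt z$. This is how extensivity is proved on a lattice \cite{ruelle}. No statement about relaxation is involved.

We first extract the thermodynamics. For constant $\lambda$ and $\gamma=0$, the integral in Eq.~(\ref{free}) equals $\lambda\cdot\langle\hat Q\rangle/L^3$ for every leaf and every $w$. Hence $\int p_w(n,\lambda,0)\,d^3x$ is independent of $\sigma$ and $w$. Varying $\sigma$ shows that the second derivatives of $p_w$ with respect to $\nabla\sigma$ vanish, so $p_w(n,\lambda,0)=n_\mu\Phi^\mu(\lambda)$. Lorentz invariance then gives
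\begin{equation}
\Phi^\mu=P(T,\mu)\,\beta^\mu,\qquad j^\mu_A(\lambda)\equiv-\frac{\partial\Phi^\mu}{\partial\lambda^A}=\big((e+P)u^\mu u^\nu+P\eta^{\mu\nu},\;qu^\mu\big),
\end{equation}
where $e$ and $q$ are the energy and charge densities belonging to the pressure $P$. Set $\delta\hat j_w=\hat j_w-j(\lambda)$ and define
\begin{equation}
h_w=\int_\Sigma d\Sigma_\mu\left[\lambda^A\av{\hat j^\mu_{A,w}}+\Phi^\mu(\lambda)\right]-\frac{S}{L^3},\qquad \I_w=p_w-n\cdot\Phi-\gamma\cdot j(\lambda).
\end{equation}
Up to an error $m(1/L)$, the unaveraged $h$ is the relative entropy per unit volume of $\rho$ with respect to the local Gibbs state on $\Sigma$. Eq.~(\ref{ext}) now reads
\begin{equation}
\label{master}
\left|\,\sup_\rho\left[\int_\Sigma d^3x\,\gamma\cdot\av{\delta\hat j_w}-h_w\right]-\int_\Sigma d^3x\,\I_w(n,\lambda,\gamma)\right|\leq m(r/L).
\end{equation}
In particular $h_w\geq-m$.

Three estimates follow. In them $\theta>0$ is any small enough number, and $C$ depends on the smooth data but not on $L$ or $w$. First, replace $\lambda$ by $\lambda\mp\theta\zeta$ in Eq.~(\ref{ext}) at $\gamma=0$, and expand $\Phi^\mu$ to second order. This gives
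\begin{equation}
\label{dens}
\left|\int_\Sigma d\Sigma_\mu\,\zeta^A\av{\delta\hat j^\mu_A}\right|\leq\frac{h+m(1/L)}{\theta}+C\theta ,
\end{equation}
which is at most $C\sqrt{h+m}$ for the best $\theta$, if $h$ is bounded.

Second, fix a constant $\lambda_*\in\mathcal U$ and let $\varepsilon=\lambda_*\cdot\langle\hat Q\rangle/L^3$, which is conserved. Eq.~(\ref{ext}) for $\lambda-\theta\lambda_*$ gives $\theta\varepsilon\leq h+C$. On any other leaf $\Sigma'$, Eq.~(\ref{ext}) for $\lambda_*$ and $\gamma=\pm\theta g$, with $g$ smooth, together with $S\geq0$ gives
\begin{equation}
\label{energy}
\left|\int_{\Sigma'}d^3x\;g\cdot\langle\hat j\rangle\right|\leq C(1+|\varepsilon|)\leq C'(1+|h|).
\end{equation}

Third, translate $\Sigma$ in time while keeping $\lambda$ a fixed function of $\mathbf x$. By conservation, $\int d\Sigma_\mu\lambda^A\langle\hat j^\mu_A\rangle$ changes at the rate $\int d^3x\,\partial_i\lambda^A\langle\hat j^i_A\rangle$. So Eq.~(\ref{energy}) implies
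\begin{equation}
\label{shift}
|h_\Delta-h|\leq C(1+|\varepsilon|)\,\Delta/L .
\end{equation}

The function $\I_w$ will measure the failure of ergodicity, and we need its basic properties. It is enough to check them on flat leaves, since Lorentz invariance carries them to any $n$.

It is non-negative. The global Gibbs state has $h\to0$ on every leaf, and constant $\langle\hat j\rangle$. Apply Eq.~(\ref{dens}) with $\sigma=0$, and then with $\sigma=\sigma(x^i)$ and $\zeta\propto\partial_i\sigma$. One finds $\langle\delta\hat j\rangle\to0$ for all components. Using this state in Eq.~(\ref{master}) gives $\I_w\geq0$.

Next, Eq.~(\ref{free}) is a supremum of affine functions. Therefore $p_w$ is convex in $(\lambda,\gamma)$, and also in $w$. Translations preserve $S$ and $\langle\hat Q\rangle$, so by convexity further averaging can only lower it:
\begin{equation}
0\leq\I_{w*w'}\leq\I_w\leq\I_0,
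\end{equation}
where $\I_0$ is the unaveraged function. Displacements along the leaf have no effect, so only the distribution of $n\cdot y$ under $w$ matters.

Suppose this distribution lies in $[-a,a]$, and convolve it with the uniform distribution on $[a,\Delta-a]$. The result lies in $[0,\Delta]$ and has density at most $1/(\Delta-2a)$. The uniform distribution on $[0,\Delta]$ is thus a mixture containing it with weight $1-2a/\Delta$. Convexity gives $\I_\Delta\leq\I_w+(2a/\Delta)\I_0$, and hence
\begin{equation}
\label{defect}
\I_\infty(n,\lambda,\gamma)\equiv\inf_w\I_w=\lim_{\Delta\to\infty}\I_\Delta .
\end{equation}
The infimum does not depend on the initial smearing, because any two smearings can be convolved with each other. So $\I_\infty$ is a Lorentz scalar. It is convex in $\gamma$ and vanishes at $\gamma=0$. It is continuous in $(\lambda,\gamma)$, because $\lim p_\Delta$ is finite and convex.

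Conserved densities cannot relax, so the sources that test ergodicity are those which do not couple to them,
\begin{equation}
\N_\lambda=\left\{\gamma:\ \gamma^A_\mu\,\frac{\partial j^\mu_A}{\partial\lambda^B}=0\ \text{ for all }B\right\}.
\end{equation}
This space is Lorentz covariant. Since $\partial j^\mu_A/\partial\lambda^B$ is symmetric in $A,B$, the Euler equations $\partial_\mu j^\mu_A(\lambda)=0$ say precisely that $\partial\lambda\in\N_\lambda$. For a fluid at rest, the operators $\gamma\cdot\hat j$ with $\gamma\in\N_\lambda$ are spanned by the shear stress, the diffusion current and the bulk stress,
\begin{equation}
\label{channels}
\hat\pi^{ij}=\hat T^{ij}-\tfrac13\delta^{ij}\hat T^{kk},\qquad
\hat\nu^i=\hat J^i-\frac{q\,\hat T^{0i}}{e+P},\qquad
\hat\Pi=\tfrac13\hat T^{kk}-\frac{\partial P}{\partial e}\hat T^{00}-\frac{\partial P}{\partial q}\hat J^0 .
\end{equation}
We call the theory {\em ergodic at rest} if
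\begin{equation}
\label{erg}
\I_\infty(\bar n,\lambda,\gamma)=0\qquad\text{for }\lambda\text{ at rest},\quad\gamma\in\N_\lambda,\quad|\gamma|\leq\kappa,
\end{equation}
with $\kappa>0$ locally uniform in $T$ and $\mu$. One of the three channels in Eq.~(\ref{channels}) is called ergodic if this holds for its sources.

By Eq.~(\ref{master}), the meaning is as follows. Over a long time in a large box, no ensemble can sustain a dissipative current larger than $h/\kappa$, where $h$ is its entropy deficit. This is a large deviation form of the Boltzmann--Gibbs principle, akin to what is postulated in \cite{bmft}.

Let us now show that the choice of frame in Eq.~(\ref{erg}) is immaterial. Take constant $\lambda$ and $\gamma$, with the fluid moving at speed $v$. By rotation invariance we may let it move along $x^1$. Planes of slope $v$ are orthogonal to $u$, and we call their normal $n_u$. Such a plane does not close on the torus, but a sawtooth does, as in the lamination argument of the calculus of variations.

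Choose a smooth $\sigma(x^1)$ of period $1/k$, with $|\sigma|\leq1/k$ and $|\sigma'|\leq(1+v)/2$, whose slope is exactly $v$ on more than half of each period. This is possible because $(1+v)/2>v$. Choose a smooth $0\leq\chi\leq1$ with mean $1/2$, supported where the slope is $v$.

On this leaf the $\lambda$ term of Eq.~(\ref{free}) is still $\lambda\cdot\langle\hat Q\rangle/L^3$. Averaging the source term over all spatial translations $\mathbf a$ gives the identity
\begin{equation}
\int d^3a\int d^3x\;\chi(\mathbf x)\,\gamma\cdot\hat j_w(\sigma(\mathbf x),\mathbf x+\mathbf a)=\frac12\int d^3a\;\gamma\cdot\hat j_{w*w'}(0,\mathbf a).
\end{equation}
Here $w'$ is the distribution of the time $L\sigma$ under the weight $2\chi\,d^3x$, and its radius is at most $L/k$. Averaging lowers $\F$, so
\begin{equation}
\F_{w*w'}[\text{flat},\lambda,\gamma/2]\leq\F_w[\Sigma,\lambda,\chi\gamma].
\end{equation}
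Apply Eq.~(\ref{ext}) to both sides. The terms containing $\Phi$ and $j(\lambda)$ cancel. On the left use $\I_{w*w'}\geq\I_\infty$. On the right, convexity gives $\I_w(n,\lambda,\chi\gamma)\leq\chi\,\I_w(n_u,\lambda,\gamma)$ at every point. Therefore
\begin{equation}
\I_\infty(\bar n,\lambda,\gamma/2)\leq\tfrac12\I_w(n_u,\lambda,\gamma)+m\!\left(\frac1k+\frac rL\right)+m_k\!\left(\frac rL\right).
\end{equation}
The error $m$ refers to constant data and is independent of $k$, while $m_k$ refers to the sawtooth. Send $L\to\infty$, then $k\to\infty$, and take the infimum over $w$. For all small $\gamma$,
\begin{equation}
\label{fol}
\I_\infty(\bar n,\lambda,\gamma/2)\leq\tfrac12\,\I_\infty(n_u,\lambda,\gamma).
\end{equation}
After a boost, the right side is the quantity in Eq.~(\ref{erg}). Any $n$ can likewise be boosted to a multiple of $\bar n$. Thus ergodicity at rest implies that $\I_\infty(n,\lambda,\gamma)=0$ for every $n$, every $\lambda\in\mathcal U$ and all small $\gamma\in\N_\lambda$, uniformly on compact sets. We call this property {\em ergodicity in every foliation}. An analogous frame independence is known for the linear stability of causal fluid equations \cite{gava}.

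We turn to the dynamics. Let $\lambda(x)$ be a smooth solution of the Euler equations with values in $\mathcal U$. Let $\sigma(s,\mathbf x)$, $0\leq s\leq s_1$, be any smooth family of leaves in its domain, and $\dot\sigma=\partial_s\sigma$. The entropy $S$ is constant, $\hat j_\Delta$ is conserved, and $\partial_\mu\Phi^\mu=-\partial\lambda\cdot j(\lambda)$. The divergence theorem then gives the usual entropy balance \cite{hayata,zubecc},
\begin{equation}
\label{balance}
\frac{dh_\Delta}{ds}=\int d^3x\;\dot\sigma\,\partial\lambda\cdot\av{\delta\hat j_\Delta}.
\end{equation}
Use Eq.~(\ref{master}) with $\gamma=\theta\dot\sigma\,\partial\lambda$, for any $\theta>0$ such that $|\gamma|\leq\kappa_0$. It gives $\theta\,dh_\Delta/ds\leq h_\Delta+m+\int\I_\Delta$. Integrate this, and remove the time average from $h$ with Eq.~(\ref{shift}). For $1\leq\Delta\leq L$,
\begin{equation}
\label{bound}
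h(s)\leq e^{s/\theta}\left[h(0)+\frac1\theta\int_0^s ds'\!\int d^3x\;\I_\Delta(n,\lambda,\theta\dot\sigma\,\partial\lambda)+m\!\left(\frac\Delta L\right)+C\frac\Delta L\right],
\end{equation}
where $C$ now also depends on a bound for $h(0)$.

So far ergodicity has not been used. Suppose it holds, and take $\theta$ small. Since $\partial\lambda\in\N_\lambda$, the integral in Eq.~(\ref{bound}) tends to zero as $\Delta\to\infty$, by Eq.~(\ref{fol}) and dominated convergence. Taking $L\to\infty$ first, we see that {\em a state in local equilibrium on one leaf, $h(0)\to0$, is in local equilibrium on all of them}.

For flat leaves we record a more precise statement. For each compact subset of $\mathcal U$ there is a $\kappa>0$ such that every smooth solution with values in it, and every sequence of states with bounded $h(0)$, obey
\begin{equation}
\label{stable}
\limsup_{L\to\infty}\left[h(t)-e^{Mt/\kappa}\,h(0)\right]\leq0,\qquad M=\sup|\partial\lambda| .
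\end{equation}
This follows by choosing $\theta=\kappa/M$. When Eq.~(\ref{stable}) holds we say that {\em the ideal fluid is stable}.

We can now identify the symmetries. Let $F(b,y)$ be $P-T\,\partial P/\partial T$, expressed through the entropy density $b$ and the chemical potential $y$. Substitute
\begin{equation}
b=\sqrt{\det\partial_\mu\phi^I\partial^\mu\phi^J},\qquad y=u^\mu\partial_\mu\psi,\qquad u^\mu\partial_\mu\phi^I=0 .
\end{equation}
The action $\int d^4x\,F$ is invariant under Eq.~(\ref{sym}), and its equations of motion are the Euler equations \cite{son}. Our solution is an extremal of it. To see this, choose labels whose Jacobian on the first leaf is the entropy flux, carry them along $u$, and integrate $u\cdot\partial\psi=\mu$.

Consider the variation $\delta\phi^I=\xi^I(\phi)$, $\delta\psi=f(\phi)$, with $\partial_I\xi^I=0$. Let $z^\mu$ be the vector tangent to $\Sigma$ with $z\cdot\partial\phi^I=\xi^I$. The canonical expressions are
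\[
J^\mu=\frac{\partial F}{\partial(\partial_\mu\psi)},\qquad
T^\mu{}_\nu=\delta^\mu_\nu F-\frac{\partial F}{\partial(\partial_\mu\phi^I)}\,\partial_\nu\phi^I-J^\mu\partial_\nu\psi .
\]
They show that the Noether charge is the classical value of
\begin{equation}
\label{noether}
\hat{\mathcal Q}_\Sigma=\int_\Sigma d\Sigma_\mu\left[(f-z\cdot\partial\psi)\,\hat J^\mu-z_\nu\hat T^{\mu\nu}\right].
\end{equation}
This is a microscopic operator of the form appearing in Eq.~(\ref{dens}), with coefficients taken from the flow. Its classical value is the same on all leaves. Hence
\begin{equation}
\label{breaking}
\left|\langle\hat{\mathcal Q}_{\Sigma_s}\rangle-\langle\hat{\mathcal Q}_{\Sigma_0}\rangle\right|\leq C\sqrt{h(s)+m(1/L)}+C\sqrt{h(0)+m(1/L)} .
\end{equation}
In an ergodic theory started in local equilibrium, the right side vanishes as $L\to\infty$. All these charges are then conserved by the quantum evolution, although they need not commute with the Hamiltonian.

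The converse rests on the fact that Eq.~(\ref{master}) is two-sided. For smooth fields $\lambda(x),\gamma(x)$ and a short macroscopic time $\delta$, let
\begin{equation}
R_\delta=\frac1\delta\int_0^\delta dx^0\!\int d^3x\;\gamma\cdot\langle\delta\hat j\rangle .
\end{equation}
On the leaf $x^0=0$ take $\Delta=\delta L$, and pick a state that comes within $\delta$ of the supremum in Eq.~(\ref{master}).

This state has $\varepsilon$ bounded uniformly in $\delta$ and $L$. Indeed, replacing $\lambda$ by $\lambda-\theta\lambda_*$ raises the bracket in Eq.~(\ref{free}) by $\theta\varepsilon$, while both suprema are bounded because $0\leq\I_\Delta\leq\I_0$. The first inequality in Eq.~(\ref{energy}) and $S\geq0$ then bound $h(0)$.

Freezing $\gamma$ and $\lambda$ at $x^0=0$ turns $R_\delta$ into $\int\gamma\cdot\langle\delta\hat j_\Delta\rangle$. By Eq.~(\ref{energy}) this costs $O(\delta)$, and by Eq.~(\ref{shift}) so does replacing $h_\Delta$ by $h$. Since $\I_\Delta\geq\I_\infty$, we have found states for which
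\begin{equation}
\label{sharp}
R_\delta-h(0)\geq\int_{x^0=0}d^3x\;\I_\infty(\bar n,\lambda,\gamma)-m(\delta)-C\delta .
\end{equation}

Suppose now that the ideal fluid is stable. Fix a state at rest $\bar\lambda$ and a unit $\bar\gamma\in\N_{\bar\lambda}$. For small $a>0$ take the initial data
\begin{equation}
\lambda^A(0,\mathbf x)=\bar\lambda^A+\frac a{2\pi}\sum_i\bar\gamma^A_i\sin2\pi x^i .
\end{equation}
The Hessian of $\Phi^0$ is positive, so the Euler equations are symmetric hyperbolic and have a smooth solution for a short time \cite{kato}. The same positivity shows that an element of $\N_\lambda$ is determined by its spatial components. Thus $\partial\lambda=a\bar\gamma$ at the origin. On a short enough time interval $M\leq C_1a$, with $C_1$ locally uniform in $\bar\lambda$.

Put $\gamma=\theta\,\partial\lambda$ with $\theta=\min(\kappa,\kappa_0)/(2C_1a)$. Eq.~(\ref{balance}), without the time average, gives $R_\delta=\theta[h(\delta)-h(0)]/\delta$. For small $\delta$ we have $\theta(e^{M\delta/\kappa}-1)/\delta\leq1$. As $\liminf h(0)\geq0$, Eq.~(\ref{stable}) makes the left side of Eq.~(\ref{sharp}) non-positive in the limit $L\to\infty$.

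Letting $\delta\to0$, the integral of $\I_\infty$ vanishes. The integrand is continuous and non-negative, so it vanishes at the origin: $\I_\infty(\bar n,\bar\lambda,\theta a\bar\gamma)=0$. By convexity this is Eq.~(\ref{erg}), with radius $\min(\kappa,\kappa_0)/2C_1$.

The same argument separates the two symmetries. Linearize the Noether charges, labels included, around a uniform fluid at rest. The chemical shift charge becomes $\int f\,(\delta q-q\,\delta b/b)$, where $T\delta b=\delta e-\mu\,\delta q$. Up to constants, the two families reduce to
\begin{equation}
\hat G_\xi=\int d^3x\;\xi_i\hat T^{0i}\quad(\nabla\cdot\xi=0),\qquad
\hat G_f=\int d^3x\;f\left(\hat J^0-\frac{q\,\hat T^{00}}{e+P}\right).
\end{equation}
These are periodic versions of Helfand's moments \cite{helfand}. The conservation laws give
\begin{equation}
\label{gdot}
\frac{d\hat G_\xi}{dt}=\int d^3x\;\partial_j\xi_i\,\hat\pi^{ij},\qquad
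\frac{d\hat G_f}{dt}=\int d^3x\;\partial_if\,\hat\nu^i .
\end{equation}
Relative to the uniform state, $h$ is constant in time and is quadratic in the amplitude of a small perturbation. We therefore say that a symmetry {\em emerges} if its generators are conserved to first order. Precisely, for each generator there must be a constant $C_G$, locally uniform in $T$ and $\mu$, such that
\begin{equation}
\label{emerge}
\limsup_{L\to\infty}\left[\big|\langle\hat G(t)\rangle-\langle\hat G(0)\rangle\big|-C_G\,t\,h\right]\leq0
\end{equation}
for all $t>0$ and all sequences of states with bounded $h$.

Assume the shear channel is ergodic. Apply Eq.~(\ref{master}) to the time averaged form of Eq.~(\ref{gdot}), with the source $\pm\theta\,\partial_j\xi_i$. This gives $\theta\,|d\langle\hat G_{\xi,\Delta}\rangle/dt|\leq h+m+\int\I_\Delta$. Removing the average costs $O(\Delta/L)$, as in Eq.~(\ref{shift}). Sending $L$ and then $\Delta$ to infinity proves Eq.~(\ref{emerge}).

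Conversely, assume Eq.~(\ref{emerge}) for every $\xi$. Use the same source in Eq.~(\ref{sharp}), with $\theta$ small and $\theta C_G\leq1$. Then $R_\delta=\pm\theta\langle\hat G_\xi(\delta)-\hat G_\xi(0)\rangle/\delta$, and as before $\I_\infty$ vanishes at $\pm\theta\,\partial_j\xi_i(\mathbf x)$ for every $\mathbf x$. The gradients at the origin of finitely many divergence-free fields span the traceless matrices. By convexity $\I_\infty$ vanishes on a ball in the shear channel. The proof for $\hat G_f$ and $\hat\nu^i$ is identical.

We can now collect the results. In a theory obeying Eq.~(\ref{ext}), {\em the following are equivalent: ergodicity at rest, ergodicity in every foliation, and stability of the ideal fluid}. When they hold, local equilibrium and all Noether charges of Eq.~(\ref{sym}) are carried from leaf to leaf along every smooth flow, with errors bounded by Eqs.~(\ref{bound}) and (\ref{breaking}). Moreover, in the sense of Eq.~(\ref{emerge}), {\em volume-preserving diffeomorphisms emerge if and only if the shear stress is ergodic, and the chemical shift emerges if and only if the diffusion current is ergodic}.

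By convexity, Eq.~(\ref{erg}) holds exactly when all three channels are ergodic. In a conformal theory $\hat\Pi$ vanishes identically. There the emergence of the two symmetries around uniform states is, by itself, equivalent to the stability of the full nonlinear ideal fluid.

Two features of this criterion deserve comment.
\begin{description}
\item[(i)] It asks for less than the Boltzmann hypothesis.
\item[(ii)] It degrades continuously when the size is finite or ergodicity is imperfect.
\end{description}

Concerning \textbf{(i)}, consider the limits of $\big(\int d^3x\,\langle\hat j_\Delta\rangle,\,S/L^3\big)$ for states with bounded $h$, as $L\to\infty$ and then $\Delta\to\infty$. By Eq.~(\ref{master}), $\I_\infty$ is the maximum of $\gamma\cdot\delta j-h$ over these limits. In thermodynamic terms, the Boltzmann hypothesis says that each limit is approximated by mixtures of equilibrium states, with entropy no larger than the mean entropy of the mixture.

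Since $\gamma\cdot\delta j-h$ is affine, it is then enough to test equilibrium states. Those with small $h$ have $|\delta j^0|^2\leq Ch$ by Eq.~(\ref{dens}), so they lie near $\lambda$ in the one-phase region. For them $\gamma\cdot\delta j=O(|\gamma|\,|\delta j^0|^2)$, because $\gamma\in\N_\lambda$. Those with $h$ bounded below have $|\delta j|\leq Ch$ by Eq.~(\ref{energy}). In both cases $\gamma\cdot\delta j\leq h$ for small $\gamma$, which is Eq.~(\ref{erg}).

The last step did not use equilibrium. Non-thermal stationary states are therefore harmless as long as they keep a finite distance, in entropy, from equilibrium. What destroys the symmetries is a family of stationary states approaching equilibrium with a dissipative current of order $\sqrt h$. This is the situation expected in a strained solid for $\hat\pi^{ij}$, and in a superfluid for $\hat\nu^i$.

Free massless fermions at $\mu=0$ give an explicit case. For traceless symmetric $\gamma_{ij}$, use in Eq.~(\ref{free}) the stationary state with inverse temperature $1/T-\gamma_{ij}\hat k^i\hat k^j$ in the direction $\hat k$. It gives
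\begin{equation}
\I_\infty\geq\frac PT\left[\int\frac{d\Omega_k}{4\pi}\left(1-T\gamma_{ij}\hat k^i\hat k^j\right)^{-3}-1\right],
\end{equation}
which is positive for small $\gamma\neq0$ by Jensen's inequality. An isotropic, Lorentz covariant equilibrium state is thus not enough for ergodicity of the shear stress.

Concerning \textbf{(ii)}, Eq.~(\ref{bound}) holds at finite $L$ and $\Delta$, with no assumption of weak coupling or diluteness. If $\I_\infty\leq\epsilon$ along the flow, a state initially in local equilibrium violates the conservation of Eq.~(\ref{noether}) by $O(\sqrt\epsilon)$ at most as $L\to\infty$.

Formally, the part of $\I_\Delta$ quadratic in $\gamma$ is a Green--Kubo integral, of order $1/\Delta$ when transport coefficients are finite. Suppose that $\I_\Delta\leq C/\Delta$ and $m(z)\leq C\sqrt z$. The choice $\Delta=L^{1/3}$ then gives $h=O(L^{-1/3})$ for a local Gibbs initial state. We do not expect this exponent to be optimal. The constants are unknown for QCD, so the bound identifies what must be small in a small system without showing that it is.

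Eigenstate thermalization, invoked in \cite{torrieri}, concerns infinite times in a finite box. This is the opposite order of limits to Eq.~(\ref{defect}), and we do not claim that it implies Eq.~(\ref{erg}). Our results also say nothing about flows after shocks have formed.

In conclusion, given extensivity, the foliation independence of local ergodicity is a consequence of ergodicity in the rest frame. That single condition is necessary and sufficient for the ideal fluid to be stable. Its shear and diffusion parts are, respectively, the microscopic content of volume-preserving diffeomorphisms and of the chemical shift.

\end{document}
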